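\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\CF}{C_{\mathcal F}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diverg}{div}

\title{A short proof of the oracle inequality for data driven\\ estimation of the Laplace-Beltrami operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph Laplacian approximates the Laplace-Beltrami operator well only if its bandwidth is well chosen. Chazal, Giulini and Michel \cite{CGM} proposed to choose it by Lepski's method and gave an oracle inequality for this choice. We prove their inequality by a short, self-contained argument, with the same penalty and slightly better constants. No empirical process theory is used: Talagrand's inequality is replaced by the expansion of a square and a scalar Chernoff bound, applied once per bandwidth. The rate $n^{-1/(d+4)}$ follows in every dimension $d\ge1$.
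\end{abstract}

\section{Introduction}

The Laplace-Beltrami operator encodes much of the geometry of a manifold, and its discrete counterparts on point clouds underlie standard methods for dimension reduction \cite{BN03} and clustering \cite{vL}. The convergence of these graph Laplacians is well understood when the bandwidth is a deterministic function of the sample size: see \cite{BN08,HAL} for pointwise results and \cite{GK} for uniform ones.

Selecting the bandwidth from the data is a separate problem. Let $X_1,\dots,X_n$ be sampled on a $d$-dimensional submanifold $M$ of $\R^m$. For $f:M\to\R$ and $h>0$, the unnormalized graph Laplacian is
\[
\hat\Delta_h f(y)=\frac1{nh^{d+2}}\sum_{i=1}^n K\Big(\frac{y-X_i}{h}\Big)\,[f(X_i)-f(y)],
\qquad K(z)=\frac{e^{-|z|^2/4}}{(4\pi)^{d/2}},
\]
where $|\cdot|$ is the Euclidean norm. Chazal, Giulini and Michel \cite{CGM} select $h$ by a version of Lepski's method \cite{Lep,GL} due to Lacour and Massart \cite{LM}. Their main result, \cite[Theorem 3.1]{CGM}, is an oracle inequality in $L^2(M)$. Lepski's method has since been applied to regression with Laplacian eigenmaps \cite{SBP}, but we know of no other proof of that theorem.

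The proof in \cite{CGM} follows \cite{LM}. It builds an empirical process for each bandwidth and another for each pair of bandwidths. Both families are controlled by Talagrand's inequality, in a form derived from \cite{KR}, whose parameters are estimated through second order Taylor expansions of $f$. We simplify each of these steps.
\begin{itemize}
\item Pairs of bandwidths are handled by the triangle inequality (Lemma~\ref{lem:det}), so one deviation bound per bandwidth is enough.
\item That bound is proved directly, in a few lines (Lemma~\ref{lem:conc}), instead of being deduced from Talagrand's inequality.
\item Its parameters come from one integral estimate, which uses only that $f$ is bounded and Lipschitz (Proposition~\ref{prop:kernel}).
\end{itemize}

The second step borrows from online learning. Rakhlin and Sridharan \cite{RS} showed that a pathwise regret inequality reduces tail bounds for the norm of a vector martingale to tail bounds for a real one (see also \cite{Cut}). The potential we use is that of the minimax strategy of Abernethy, Bartlett, Rakhlin and Tewari \cite{ABRT}, and the scalar estimate is the classical Bernstein-Freedman argument \cite{Fre}. We adapt the potential argument to uncentered vectors and keep track of the variance in each direction. This variance is essential here, since bounds involving only the norms of the summands, such as those of \cite{Pin}, give a failure probability that does not tend to zero with $h$. Finer inequalities for Hilbert-valued martingales were recently obtained, with more work, in \cite{Jan}. Three ingredients are kept from \cite{LM,CGM,GK} and reproved below: the comparison \eqref{eq:compare}, the Cauchy-Schwarz step \eqref{eq:weak}, and the comparison of Gaussian weights in normal coordinates.

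Section~\ref{sec:lep} sets up the selection rule and Section~\ref{sec:res} states the results. The oracle inequality is proved in Section~\ref{sec:proof}, and Section~\ref{sec:disc} contains some comments. The appendices define the geometric constants and prove the kernel estimate and the rate of convergence.

\section{Lepski's procedure for the graph Laplacian}\label{sec:lep}

Throughout, $M\subset\R^m$ is a smooth compact $d$-dimensional submanifold without boundary, $\mu$ is its volume measure, and $\|\cdot\|$ is the norm of $L^2(M,\mu)$. The points $X_i$ are i.i.d.\ with a distribution $\mathrm P$ that has a bounded density $p$ with respect to $\mu$. We write $\Delta_hf=\E\hat\Delta_hf$.

The aim is to estimate a function $s\in L^2(M,\mu)$. In \cite{CGM}, $s=p\Delta_{\mathrm P}f$, where $\Delta_{\mathrm P}$ is a weighted Laplace-Beltrami operator. The oracle inequality holds for every $s$. For the rate of convergence we take
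\begin{equation}\label{eq:target}
s=p\Delta_{\mathrm P}f:=p\,\diverg\nabla f+2\langle\nabla p,\nabla f\rangle .
\end{equation}
This is the value of the Gaussian integral that represents $p\Delta_{\mathrm P}f$ in the proofs of \cite{CGM}. The definition displayed in Section~2 of that paper differs from it by a sign and a factor $2$.

\subsection{The selection rule}

Fix a finite set $\cH\subset(0,1]$ of bandwidths and constants $0<a\le b$. With the variance term $V$ given in \eqref{eq:V} below, put
\[
B(h)=\max_{h'\in\cH,\ h'\le h}\Big[\|(\hat\Delta_{h'}-\hat\Delta_h)f\|^2-aV(h')\Big]_+ ,
\qquad
\hat h\in\operatorname*{arg\,min}_{h\in\cH}\,\{B(h)+bV(h)\}.
\]

\subsection{Variance of the graph Laplacian for Lipschitz functions}

We assume that $f$ is $\mathcal C^1$ and that, for some $\CF>0$,
\begin{equation}\label{eq:f}
|f|\le\CF\quad\text{and}\quad|\nabla f|\le\CF\quad\text{on }M .
\end{equation}
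In \cite{CGM}, the constant $\CF$ bounds $f$ and its partial derivatives, including higher ones, in every normal coordinate system. This implies \eqref{eq:f}. As in that paper, every $h\in\cH$ is required to satisfy
\begin{equation}\label{eq:h}
2\sqrt{d+4}\;h\,\log(1/h)^{1/2}\le\rho(M).
\end{equation}
The geometric constants $\rho(M)$, $C$ and $C_1$ are defined in the first appendix.

We keep the explicit constants of \cite{CGM}, so that the selection rule is exactly theirs. Let $K_d(u)=(4\pi)^{-d/2}e^{-|u|^2/4}$ on $\R^d$, with $L^q$ norms $\|K_d\|_q$. Let $\omega_d=\frac32\,2^{d/2}$ and
\begin{align*}
D_j&=\frac1{(4\pi)^{d}}\int_{\R^d}\Big(\frac C2|u|^{j+2}+C_1|u|^j\Big)e^{-|u|^2/4}\dd u,\\
\tilde D_j&=\frac1{(4\pi)^{d/2}}\int_{\R^d}\Big(\frac C4|u|^{j+2}+C_1|u|^j\Big)e^{-|u|^2/8}\dd u,\\
\alpha_d(h)&=h^2\Big(D_4+\frac32\omega_d\|K_d\|_2^2+\frac{2\mu(M)}{(4\pi)^d}\Big)+\frac{h^4D_6}4,\\
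\beta_d(h)&=h\Big(\omega_d\|K_d\|_1+\frac{2\mu(M)}{(4\pi)^{d/2}}\Big)+h^2\tilde D_3+\frac{h^3\tilde D_4}2 .
\end{align*}
Finally, set
\begin{equation}\label{eq:V}
V(h)=\frac{2\CF^2}{nh^{d+2}}\big[\omega_d\|K_d\|_2^2+\alpha_d(h)\big],
\qquad
I(h)=\frac{\CF}{h}\big[\omega_d\|K_d\|_1+\beta_d(h)\big].
\end{equation}
These quantities control the kernel
\[
k_h(x,y)=h^{-d-2}K\Big(\frac{y-x}h\Big)[f(x)-f(y)],
\qquad\text{for which}\quad
\hat\Delta_hf=\frac1n\sum_{i=1}^nk_h(X_i,\cdot).
\]

\begin{prop}\label{prop:kernel}
For all $h\in\cH$ and $x\in M$,
\[
\int_M|k_h(x,y)|\dd\mu(y)\le I(h)
\qquad\text{and}\qquad
\int_Mk_h(x,y)^2\dd\mu(y)\le nV(h).
\]
In particular, by independence, $\E\|(\hat\Delta_h-\Delta_h)f\|^2\le V(h)$.
\end{prop}

The proof is in Section~\ref{app:kernel}.

\section{Results}\label{sec:res}

The oracle inequality compares the error of $\hat\Delta_{\hat h}f$ with the best trade-off between $V(h)$ and the approximation term
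\[
D(h)=\max\Big\{\|s-\Delta_hf\|,\ \max_{h'\in\cH,\ h'\le h}\|(\Delta_{h'}-\Delta_h)f\|\Big\}.
\]
Its probability involves
\begin{equation}\label{eq:gamma}
\gamma_d(h)=\frac1{h^d\|p\|_\infty}\,
\frac{\omega_d\|K_d\|_2^2+\alpha_d(h)}{\big(\omega_d\|K_d\|_1+\beta_d(h)\big)^2}
=\frac{nV(h)}{2\|p\|_\infty I(h)^2}.
\end{equation}

\begin{thm}\label{thm:oracle}
Assume \eqref{eq:f} and \eqref{eq:h}. Let $4<a\le b$, $\epsilon=\sqrt a/2-1$ and
\[
\delta_0(h)=\max\Big\{\exp\Big(-\frac{\epsilon\sqrt n}6\Big),\ \exp\Big(-\frac{\epsilon^2}3\gamma_d(h)\Big)\Big\}.
\]
Then, with probability at least $1-\sum_{h\in\cH}\delta_0(h)$,
\[
\|s-\hat\Delta_{\hat h}f\|\le\min_{h\in\cH}\Big\{\frac83D(h)+\frac{13}6\sqrt{bV(h)}\Big\}.
\]
\end{thm}

This contains \cite[Theorem 3.1]{CGM}. There the constants are $3>\frac83$ and $1+\sqrt2>\frac{13}6$, and the probability is $1-2\sum_{h\in\cH}\delta(h)$, with
\[
\delta(h)=\sum_{h'\le h}\max\Big\{\exp\Big(-\frac{\min\{\epsilon^2,\epsilon\}\sqrt n}{24}\Big),\ \exp\Big(-\frac{\epsilon^2}3\gamma_d(h')\Big)\Big\}.
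\]
If $a>4$, the term $h'=h$ alone is at least $\delta_0(h)$. If $a\le4$, then $\delta(h)\ge1$ and that statement is empty.

The next two results are \cite[Proposition 3.2 and Theorem 3.3]{CGM}. They are not needed for Theorem~\ref{thm:oracle}, but the same lemmas prove them quickly. Let $\mathcal F$ be the class of $\mathcal C^3$ functions whose partial derivatives of orders $0$ to $3$ are bounded by $\CF$ in every normal coordinate system.

\begin{prop}\label{prop:bias}
Let $f\in\mathcal F$, let $p$ be $\mathcal C^2$, and let $s$ be given by \eqref{eq:target}. Then $D(h)\le\gamma\,\CF h$ for all $h\in\cH$, where $\gamma$ depends only on $M$ and on the suprema of $p$ and of its first two derivatives.
\end{prop}

For large $n$, condition \eqref{eq:h} holds on the grid
\begin{equation}\label{eq:grid}
\cH=\big\{e^{-j}:\ \lceil\log\log n\rceil\le j\le\lfloor\log n\rfloor\big\}.
\end{equation}

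\begin{thm}\label{thm:rate}
Under the assumptions of Proposition~\ref{prop:bias}, with the grid \eqref{eq:grid} and fixed $4<a\le b$,
\[
\E\|(p\Delta_{\mathrm P}-\hat\Delta_{\hat h})f\|\lesssim n^{-\frac1{d+4}} .
\]
\end{thm}

\section{Proof of Theorem~\ref{thm:oracle}}\label{sec:proof}

Put
\[
Z_h=(\hat\Delta_h-\Delta_h)f,
\qquad
R=\max_{h\in\cH}\Big[\|Z_h\|-\tfrac12\sqrt{aV(h)}\Big]_+ .
\]
We first bound the error in terms of $R$, and then show that $R=0$ with high probability.

\begin{lem}\label{lem:det}
For every sample and every $h\in\cH$,
\[
\|s-\hat\Delta_{\hat h}f\|\le\frac83D(h)+\frac{13}6\sqrt{bV(h)}+\frac{13}3R .
\]
\end{lem}

\begin{proof}
Let $A=D(h)+2R$ and $w=\sqrt{bV(h)}$. Since $a\le b$, we have $\|Z_h\|\le R+w/2$. Hence, for $h'\le h$,
\[
\|(\hat\Delta_{h'}-\hat\Delta_h)f\|\le D(h)+\|Z_h\|+\|Z_{h'}\|\le A+\tfrac12w+\tfrac12\sqrt{aV(h')} .
\]
The inequality $(x+y/2)^2-y^2\le\frac43x^2$ now gives $B(h)\le\frac43(A+w/2)^2$, so $B(h)+w^2\le\frac43(A+w)^2$. By the definitions of $B$ and $\hat h$, and $a\le b$,
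\begin{equation}\label{eq:compare}
\|(\hat\Delta_{\hat h}-\hat\Delta_h)f\|^2
\le B(\max\{h,\hat h\})+aV(\min\{h,\hat h\})
\le2\,[B(h)+bV(h)].
\end{equation}
The right side is at most $\frac83(A+w)^2$, and $\sqrt{8/3}<\frac53$. Therefore
\[
\|s-\hat\Delta_{\hat h}f\|\le D(h)+\|Z_h\|+\|(\hat\Delta_{\hat h}-\hat\Delta_h)f\|
\le D(h)+R+\tfrac12w+\tfrac53(A+w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:conc}
Let $\phi_1,\dots,\phi_n$ be i.i.d.\ in a separable real Hilbert space, with mean $\bar\phi$. Let $\theta,v>0$ be such that $\|\phi_1\|\le\theta$ and $\E\langle t,\phi_1\rangle^2\le v\|t\|^2$ for every vector $t$. Then, for all $\epsilon>0$,
\[
\Prob\Big[\Big\|\sum_{i=1}^n(\phi_i-\bar\phi)\Big\|>(1+\epsilon)\theta\sqrt n\Big]
\le\exp\Big(-\frac16\min\Big\{\frac{\epsilon^2\theta^2}v,\ \epsilon\sqrt n\Big\}\Big).
\]
\end{lem}

\begin{proof}
Let $\xi_i=\phi_i-\bar\phi$, $S_i=\xi_1+\dots+\xi_i$ and
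\[
W_i=\sqrt{\|S_i\|^2+(n-i)\theta^2},
\qquad\text{so that}\quad W_0=\theta\sqrt n,\quad W_n=\|S_n\|.
\]
Since $\theta^2\ge\|\bar\phi+\xi_i\|^2\ge2\langle\bar\phi,\xi_i\rangle+\|\xi_i\|^2$, we have
\[
2W_{i-1}(W_i-W_{i-1})\le W_i^2-W_{i-1}^2
=2\langle S_{i-1},\xi_i\rangle+\|\xi_i\|^2-\theta^2
\le2\langle S_{i-1}-\bar\phi,\xi_i\rangle .
\]
Dividing by $2W_{i-1}>0$ and summing gives
\[
\|S_n\|-\theta\sqrt n\le\sum_{i=1}^nY_i,
\qquad Y_i=\langle u_i,\xi_i\rangle,\quad u_i=\frac{S_{i-1}-\bar\phi}{W_{i-1}} .
\]
The vector $u_i$ depends only on $\phi_1,\dots,\phi_{i-1}$, and
$\|u_i\|\le(\|S_{i-1}\|+\theta)/\sqrt{\|S_{i-1}\|^2+\theta^2}\le\sqrt2$.
Thus $|Y_i|\le2\sqrt2\,\theta\le3\theta$ and, given the past, $Y_i$ has mean $0$ and variance at most $2v$.

Let $\tau=\epsilon\theta\sqrt n$ and $\lambda=\min\{\tau/(3nv),\,1/(3\theta)\}$. As $e^z\le1+z+\frac34z^2$ for $|z|\le1$, the conditional expectation of $e^{\lambda Y_i}$ is at most $e^{3\lambda^2v/2}$. By Markov's inequality,
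\[
\Prob\Big[\sum_{i=1}^nY_i>\tau\Big]\le e^{-\lambda\tau+3n\lambda^2v/2}\le e^{-\lambda\tau/2},
\]
which is the stated bound.
\end{proof}

We apply Lemma~\ref{lem:conc} in $L^2(M,\mu)$ to $\phi_i=k_h(X_i,\cdot)$, for which $S_n=nZ_h$. By Proposition~\ref{prop:kernel} we may take $\theta^2=nV(h)$. By Cauchy-Schwarz, the same proposition and the symmetry of $|k_h|$,
\begin{equation}\label{eq:weak}
\E\langle t,\phi_1\rangle^2
\le\|p\|_\infty I(h)\iint|k_h(x,y)|\,t(y)^2\dd\mu(y)\dd\mu(x)
\le\|p\|_\infty I(h)^2\|t\|^2 .
\end{equation}
So we may take $v=\|p\|_\infty I(h)^2$, and then $\theta^2/v=2\gamma_d(h)$ by \eqref{eq:gamma}. Since $1+\epsilon=\sqrt a/2$, the lemma reads
\begin{equation}\label{eq:tail}
\Prob\Big[\|Z_h\|>\tfrac12\sqrt{aV(h)}\Big]\le\delta_0(h).
\end{equation}
Hence $R=0$ with probability at least $1-\sum_{h\in\cH}\delta_0(h)$, and Lemma~\ref{lem:det} gives the theorem.\qed

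\section{Discussion}\label{sec:disc}

The argument also settles two points in the original proofs. First, in the proof of \cite[Proposition 4.2]{CGM}, the concentration step yields $\|Z_{h'}-Z_h\|^2\le aV(h')$, whereas the bound on $B(h)$ stated there uses half of this. Lemma~\ref{lem:det} avoids the factor $2$ by allowing the bound on $B(h)$ to contain $V(h)$. Second, the remainder in the proof of \cite[Theorem 3.3]{CGM} is bounded by $n^{d+2}\exp(-c\log^dn)$ up to logarithmic factors, which need not be negligible when $d=1$. In Section~\ref{app:rate} each bandwidth is weighted by its own failure probability, and the remainder is $O(n^{-1/2})$ for every $d$.

Section~\ref{sec:proof} uses only the row and column bounds on $k_h$ given by Proposition~\ref{prop:kernel}, so it applies to other kernel estimators with such bounds. The selection rule is unchanged, and its penalty still depends on constants of $M$ that are unknown in practice. We refer to \cite{CGM,LM} for calibration heuristics and numerical experiments.

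\section*{Appendix: the geometric constants $C$, $C_1$ and $\rho(M)$}

Identify $T_xM$ isometrically with $\R^d$. Let $\cE_x$ be the exponential map at $x$ and $J_x=\sqrt{\det(g_{ij})}$ the density of $\mu$ in these normal coordinates. The constants $C,C_1>0$, together with a radius $r>0$ smaller than the injectivity radius, are any numbers such that, for all $x\in M$ and $|v|<r$,
\begin{equation}\label{eq:geom}
|J_x(v)-1|\le C_1|v|^2,
\qquad
\tfrac12|v|^2\le|v|^2-C|v|^4\le|\cE_x(v)-x|^2\le|v|^2 .
\end{equation}
Their existence is classical (see \cite{GK}). The first bound holds because the first derivatives of the metric vanish at the origin of normal coordinates, and $M$ is compact. For the others, let $c$ be a unit speed geodesic and let $\kappa$ bound the second fundamental form, so that $|c''|\le\kappa$. Integrating $1-\kappa^2(t_1-t_2)^2/2\le\langle c'(t_1),c'(t_2)\rangle\le1$ over $[0,t]^2$ gives $t^2-\kappa^2t^4/12\le|c(t)-c(0)|^2\le t^2$. It remains to take $r$ small enough.

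Let $U_x=\cE_x(\{|v|<r\})$. The constant $\rho(M)$ is any positive number such that $|y-x|\ge\rho(M)$ for all $x\in M$ and $y\in M\setminus U_x$. It exists by compactness. No value is specified for it in \cite{CGM}, where it serves the same purpose of keeping small Euclidean balls inside the region where \eqref{eq:geom} holds.

\section*{Appendix: Proofs}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

We treat the exponents $q=1$ and $q=2$ together. For $y\notin U_x$, condition \eqref{eq:h} gives $e^{-|y-x|^2/4h^2}\le h^{d+4}$, so
\begin{equation}\label{eq:far}
|k_h(x,y)|\le2\CF(4\pi)^{-d/2}h^2 .
\end{equation}
For $y\in U_x$, write $y=\cE_x(hu)$ with $|u|<r/h$. Then $|f(y)-f(x)|\le\CF h|u|$ and
\[
K\Big(\frac{y-x}h\Big)^q\dd\mu(y)=h^dw_q(u)\dd u,
\qquad
w_q(u)=(4\pi)^{-qd/2}e^{-qz/4}J_x(hu),\quad z=\frac{|y-x|^2}{h^2}.
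\]
By \eqref{eq:geom}, $z\ge|u|^2/2$ and $0\le|u|^2-z\le Ch^2|u|^4$. We replace $J_x$ by $1$, and then $z$ by $|u|^2$ using the mean value theorem. This gives
\begin{equation}\label{eq:weight}
|w_q(u)-K_d(u)^q|\le\frac{h^2}{(4\pi)^{qd/2}}\Big(\frac{qC}4|u|^4+C_1|u|^2\Big)e^{-q|u|^2/8}.
\end{equation}
The integral of $|u|^q$ times the right side is $h^2G_q$, where $G_1=\tilde D_3$ and $G_2=D_4$. Moreover $(|u|e^{-|u|^2/8})^q\le(4/e)^{q/2}\le\frac32$, so
\[
\int_{\R^d}|u|^qK_d(u)^q\dd u\le\frac32\int_{\R^d}K_d(u/\sqrt2)^q\dd u=\omega_d\|K_d\|_q^q .
\]
Adding the contributions of $U_x$ and of its complement, we obtain
\[
\int_M|k_h(x,y)|^q\dd\mu(y)
\le\frac{\CF^q}{h^{q(d+1)-d}}\big[\omega_d\|K_d\|_q^q+h^2G_q\big]
+\frac{(2\CF h^2)^q\,\mu(M)}{(4\pi)^{qd/2}} .
\]
Since $h\le1$, a term by term comparison with \eqref{eq:V} shows that this is at most $I(h)$ for $q=1$ and at most $nV(h)$ for $q=2$.\qed

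\subsection{Proof of Proposition~\ref{prop:bias}}

By the triangle inequality, it suffices to show that $\Delta_hf(x)=s(x)+O(\CF h)$ uniformly in $x\in M$ and $h\in\cH$. Implied constants depend on the same quantities as $\gamma$. Let $g(v)=[f(\cE_x(v))-f(x)]\,p(\cE_x(v))$, so that $|g(v)|\le\CF\|p\|_\infty|v|$. By \eqref{eq:far}, and then \eqref{eq:weight} with $q=1$,
\begin{align*}
\Delta_hf(x)&=h^{-2}\int_{|u|<r/h}w_1(u)\,g(hu)\dd u+O(\CF h^2)\\
&=h^{-2}\int_{|u|<r/h}K_d(u)\,g(hu)\dd u+O(\CF h).
\end{align*}
Taylor's formula gives $g(v)=p(x)\langle\nabla f(x),v\rangle+Q(v)+O(\CF|v|^3)$, where
\[
Q(v)=\langle\nabla p(x),v\rangle\langle\nabla f(x),v\rangle+\tfrac12p(x)\operatorname{Hess}_xf(v,v).
\]
The linear term integrates to zero by symmetry, and the cubic remainder contributes $O(\CF h)$. Extending the integral of $K_dQ$ to $\R^d$ also costs $O(\CF h)$, because $1\le h|u|/r$ outside the ball. Finally, $K_d$ is the centered Gaussian density with covariance $2\,\mathrm{Id}$, so $\int_{\R^d}K_dQ=s(x)$.\qed

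\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

For $h\le1$ we have $V(h)\lesssim1/(nh^{d+2})$ and $\gamma_d(h)\gtrsim h^{-d}$. By Cauchy-Schwarz, Proposition~\ref{prop:kernel} and \eqref{eq:tail}, there is $c>0$ such that
\begin{align*}
\E R&\le\sum_{h\in\cH}\E\Big[\|Z_h\|\,\mathbf 1_{\{\|Z_h\|>\frac12\sqrt{aV(h)}\}}\Big]
\le\sum_{h\in\cH}\sqrt{V(h)\delta_0(h)}\\
&\lesssim\frac1{\sqrt n}\sum_{h\in\cH}h^{-1-d/2}\big(e^{-c/h^d}+e^{-c\sqrt n}\big)\lesssim\frac1{\sqrt n}.
\end{align*}
In the last step we used that $\sum_{j\ge0}e^{j(1+d/2)}\exp(-ce^{jd})$ converges, and that $\cH$ has $O(\log n)$ elements, all at least $1/n$. For large $n$, the grid contains an $h$ within a factor $e$ of $n^{-1/(d+4)}$. For this $h$, both $\sqrt{V(h)}$ and, by Proposition~\ref{prop:bias}, $D(h)$ are $O(n^{-1/(d+4)})$. Taking expectations in Lemma~\ref{lem:det} completes the proof.\qed

\end{document}
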